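\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Trapping nonlinear eddies for all time}
\author{Claude}
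\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex in a rotating layer of fluid is expected to decay by radiating Rossby waves, yet oceanic eddies live for years. For the nonlinear quasigeostrophic equation in an arbitrarily wide channel, we give explicit conditions under which an intense vortex never decays. Near any compactly supported, radially decreasing profile satisfying them, we construct a compact family of exact, exponentially localized eddies. We prove that this family is orbitally stable for all time, with no symmetry or pointwise decay assumed on the perturbation. The conditions are met on the $\beta$-plane as soon as a small zonal ridge is added, however low it is.
\end{abstract}

\maketitle

\section{Introduction and results}

Once the fast gravity waves are filtered out, a thin rotating layer of fluid obeys the quasigeostrophic, or Charney--Hasegawa--Mima, equation \cite{Pe}. Around a zonal current it reads
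\begin{equation}\label{qg}
\partial_tq+\big(u+\eps v(y)e_1\big)\cdot\nabla\big(q+\eps b(y)\big)=0,\qquad
u=\nabla^\perp\phi:=(\partial_y\phi,-\partial_x\phi),\qquad (1-\Delta)\phi=q .
\end{equation}
Here $z=(x,y)$ lies in the channel $\Omega=\R\times(-L,L)$, $\phi=0$ on $\partial\Omega$, and the unit of length is the deformation radius. The unknown $q$ is the anomaly of potential vorticity and $\eps v$ is the current. The ambient potential vorticity $\eps b$ collects the Coriolis parameter, the topography and the contribution of the current. For $q$ of size one, $\eps$ is the ratio of the wave speed to the swirl speed, so small $\eps$ is the strongly nonlinear regime. Most observed eddies do swirl faster than they drift \cite{CSS}. By a solution we mean the global solution $q\in C(\R;L^2)\cap L^\infty$ that the method of Yudovich \cite{Yu} provides for data in $L^2\cap L^\infty$: the function $q+\eps b$ is carried by an area preserving flow.

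Two kinds of motion coexist in \eqref{qg}. The first is the Rossby waves, with symbol $\eps v\xi_1-\eps b'\xi_1/(1+|\xi|^2)$. The second is the eddies, which have closed streamlines and carry their own water.

With the aim of explaining why eddies persist, Cheverry, Gallagher, Paul and Saint-Raymond \cite{CGPS1} proved that the Rossby waves of the linearized Saint-Venant system are trapped on the zero set of an averaged group velocity. In \cite{CGPS2} they added a zonal current and a nonlinearity, weak enough for the solution to follow the linear one (see also \cite{GPS}). These results concern bounded intervals of the Rossby time scale. For vortices of large amplitude the theory has been mostly formal or numerical. It predicts that a vortex radiates and decays \cite{Fl,Mc} unless it travels faster than all the Rossby waves \cite{Ny2,NS}. Stability theorems for isolated vortices are available when there is no ambient gradient, hence no Rossby wave \cite{AC,AJY,BLN,CW,DL}. With an ambient gradient, Arnold's method \cite{Ar} meets a well known obstruction \cite{An}, and stability proofs proposed for dipoles were refuted in \cite{Ny1}.

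In this paper we prove that large eddies can be trapped for all time, and that this is stable. We know of no earlier stability theorem for a monopolar vortex of large amplitude in an unbounded medium carrying Rossby waves.

More precisely, we assume that $v$ and $b'$ are $C^1$ on $\R$, bounded together with their derivatives, and bounded below by positive constants. (A fluid at rest, seen from a frame moving westward, has a constant $v>0$.) Set
\[
\Psi(y)=\int_0^yv,\qquad f=b\circ\Psi^{-1}.
\]
We call the current \emph{supercritical} if there is $\nu_0\in(0,1)$ such that
\begin{equation}\label{H}
\int_\R\int_0^{g(y)}\big[f(\Psi(y)+s)-f(\Psi(y))\big]\,ds\,dy\le\frac{1-\nu_0}2\int_\R(g'^2+g^2)\,dy
\quad\text{for all }g\in H^1(\R).
\end{equation}
This holds for instance if $\sup b'/v<1$. It is the finite amplitude form of the condition $-\partial_y^2+1-b'/v>0$, which says that the current is faster than every Rossby wave.

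Fix a nonzero profile $\theta_0\ge0$ on $\R^2$ that is bounded, compactly supported, radial and nonincreasing; a disc patch is allowed. Let $\phi_0=(1-\Delta)^{-1}\theta_0$ on $\R^2$ and $\Gamma=\int\theta_0=\int\phi_0$. Define
\begin{equation}\label{F}
F(Y)=\int_{\R^2}\big(v(Y+y)\,\theta_0(z)-b'(Y+y)\,\phi_0(z)\big)\,dz .
\end{equation}
The number $\eps F(Y)/\Gamma$ is the mean current over a vortex placed at latitude $Y$, minus its westward drift. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2(\Omega)$, and distances are taken in that norm.

\begin{theorem}\label{main}
Assume \eqref{H}, and assume that $F(Y_1)>0>F(Y_2)$ for some $Y_1<Y_2$. Let $\Lambda=\{Y\in[Y_1,Y_2]:F(Y)=0\}$. There are $\eps_0,C_0,\gamma>0$ such that, for $0<\eps<\eps_0$ and $1/\eps\le L<\infty$, there is a nonempty compact set $\cE\subset L^2(\Omega)$ with the following properties.
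\begin{enumerate}
\item Every $q_*\in\cE$ is a stationary solution of \eqref{qg}, with $|q_*|+|u_*|\le C_0e^{-\gamma|z|}$. Moreover, uniformly in $L$,
\[
\sup_{q_*\in\cE}\ \inf_{Y\in\Lambda}\big\|q_*-\theta_0(\cdot-(0,Y))\big\|\longrightarrow0\quad\text{as }\eps\to0 .
\]
\item For all $N,\eta_1>0$ there is $\delta>0$ such that, if $\|q(0)\|_{L^\infty}\le N$ and $\dist(q(0),\cE)\le\delta$, then
\[
\dist\big(q(t,\cdot+X(t)e_1),\cE\big)\le\eta_1\quad\text{and}\quad|X'(t)|\le\eta_1\qquad\text{for all }t\ge0,
\]
for some $C^1$ function $X$ with $X(0)=0$.
\end{enumerate}
\end{theorem}

The reflection $(y,q)\mapsto(-y,-q)$ gives the same result for the anticyclone $-\theta_0$ when $F(Y_1)<0<F(Y_2)$. On the exact $\beta$-plane ($b=y$, $v$ constant) the function $F$ is constant and the Theorem does not apply, in agreement with the predicted decay. A very small change in $b$ is enough for it to apply.

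\begin{corollary}\label{cor}
Consider \eqref{qg} with $v=0$ and $b(y)=y+k(y)$, where $k\in C^2$, the functions $k,k',k''$ are bounded and $\inf k'>-1$. Suppose that
\begin{equation}\label{ridge}
\|k\|_{L^\infty}^2<c-1<\sup_{Y\in\R}\frac1\Gamma\int_{\R^2}k'(Y+y)\,\phi_0(z)\,dz .
\end{equation}
Then for $\eps$ small and $1/\eps\le L<\infty$ there is a compact family of eddies $q_*(x+\eps ct,y)$ which satisfies the conclusions of Theorem \ref{main} in the frame moving westward at speed $\eps c$. If $k_1\ne0$ is integrable and bounded in $C^2$, such a $c$ exists for every sufficiently small nonzero multiple $k$ of $k_1$.
\end{corollary}

\begin{remark}
The trapping is a nonlinear effect, since a supercritical current carries all linear waves downstream. It does not follow from the conservation of potential vorticity either. Indeed $\eps_0$ is independent of $L$, and when $\eps L$ is large the values of $q+\eps b$ found in the eddy are also found in the ambient fluid. The proof shows that the water itself is trapped: at every time, all but a small part of the initial core is within a fixed distance of $(X(t),0)$.
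\end{remark}

\begin{remark}
The result concerns \eqref{qg}, and not the full Saint-Venant system. As in \cite{BLN}, the stable object is a compact family, which we do not prove to be a single profile. The walls serve only to bound $\|q(t)\|_{L^\infty}$ uniformly in time, and $\delta$ depends on $\eps$ and $L$.
\end{remark}

In Sections \ref{sec:var} and \ref{sec:eddies} we obtain the eddies by minimizing, over rearrangements as in \cite{Bu,BLN}, a truncated version of the pseudoenergy of \cite{Ar,MS}. Because of the truncation this functional is not conserved: filaments that cross the ambient gradient can release energy. Section \ref{sec:stab} shows that they do so only where the current has already taken them away from the eddy. We use monotonicity formulas in the spirit of Martel, Merle and Tsai \cite{MMT}. The new point is to place the cutoffs, at each time, where the local wave energy meets a fixed exponential envelope. Between the cutoffs the velocity then decays fast enough to prevent any release of energy, and at the cutoffs the flux dominates all the errors.

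\section{Reduction to a variational problem}\label{sec:var}

In this section and the next, the constants $C$ and the quantities $o(1)$, which refer to $\eps\to0$, are uniform in $\eps$ and $L\ge1/\eps$. Let $G=(1-\Delta)^{-1}$ with Dirichlet conditions, and
\[
e(\phi)=\tfrac12(|\nabla\phi|^2+\phi^2),\qquad E(q)=\tfrac12\la q,Gq\ra=\int e(Gq).
\]
We write $E_\infty$ for the same energy on $\R^2$. The maximum principle and the method of images give
\[
0\le G(z,z')\le\tfrac1{2\pi}K_0(|z-z'|),\qquad |\nabla_zG(z,z')|\le C|z-z'|^{-1}e^{-|z-z'|/2}.
\]
Hence $\|Gq\|_{L^\infty}\le C\|q\|$ and, by H\"older's inequality, $\phi=Gq$ satisfies
\begin{equation}\label{interp}
\big(|\phi(z)|+|\nabla\phi(z)|\big)^4\le C\|q\|_{L^\infty}^2\int e^{-|z-z'|}q(z')^2\,dz'.
\end{equation}

Let $\cR$ be the set of nonnegative functions on $\Omega$ that are equimeasurable with $\theta_0$. We split the unknown into a core and an ambient part:
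\[
q=\theta+p,\qquad\theta\in\cR,\qquad P:=\eps b(y)+p .
\]
In the evolution, $\theta$ and $P$ will be transported separately. The ambient pseudoenergy density is
\[
a(y,p)=\eps\int_0^p\big[f^{-1}(b(y)+s/\eps)-\Psi(y)\big]\,ds .
\]
It vanishes to second order at $p=0$, and
\begin{equation}\label{da}
\partial_p^2a=\frac v{b'}\big(b^{-1}(P/\eps)\big),\qquad
\frac{\partial}{\partial y}\big[a(y,P-\eps b(y))\big]=-\eps v(y)\,p\quad(P\text{ fixed}).
\end{equation}
In particular $C^{-1}p^2\le a\le Cp^2$. Its Legendre transform in $p$ is
$a^*(y,\phi)=\eps^2\int_0^{\phi/\eps}[f(\Psi+s)-f(\Psi)]\,ds$, so \eqref{H} gives
\begin{equation}\label{astar}
\int a^*(y,\phi)\le(1-\nu_0)\int e(\phi),\qquad\phi\in H^1_0(\Omega).
\end{equation}
Take $\phi=Gp/(1-\nu_0)$ in $a\ge p\phi-a^*$. This yields the first inequality below, and the second follows by applying it to small multiples of $p$:
\begin{equation}\label{sub}
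E(p)\le(1-\nu_0)\int a(y,p),\qquad E(p)\le(1-\nu_0)\int\frac{v}{2b'}\,p^2 .
\end{equation}

The quantity $\int(a-\eps\Psi\theta)-E(q)$ is conserved, but when $\eps L$ is large one lowers it by sending a small piece of $\theta$ far to the north. We therefore truncate $\Psi$. We also add a penalty that keeps ambient fluid of high potential vorticity away from the core. Let $W=\eps^{-1/2}$, and let $\omega$ be smooth and nonincreasing, with $\omega=1$ on $(-\infty,W]$ and $\omega=0$ on $[2W,\infty)$. Set
\[
w(y)=\int_0^yv(s)\,\omega(|s|)\,ds,\qquad D(P)=\eps^{-1}\big(P-\eps b(4W)\big)_+^2,\qquad A(y,p)=a(y,p)+\omega(y)D(P),
\]
\begin{equation}\label{L}
\cL(\theta,p)=\int\big(A(y,p)-\eps w\theta\big)-E(\theta+p).
\end{equation}
Note that $\eps\|w\|_{L^\infty}=o(1)$, that $D(P)\le p^2/\eps$ for $y\le4W$, and that $A$ is uniformly convex in $p$.

Let $\rho(s)=\max(-1,\min(1,3s/(Y_2-Y_1)))$. A pair $(\theta,p)\in\cR\times L^2$ is \emph{admissible} if
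\begin{equation}\label{adm}
\int\rho(y-Y_1)\,\theta\ge0,\qquad\int\rho(Y_2-y)\,\theta\ge0,\qquad\int_{|y|>W/2}\theta\le\eps .
\end{equation}
Let $m$ be the infimum of $\cL$ over admissible pairs.

We use two known results on rearrangements.
\begin{itemize}
\item[(R1)] Every rearrangement $\theta$ of $\theta_0$ on $\R^2$ satisfies $E_\infty(\theta)\le E_\infty(\theta_0)$ (Riesz). If $E_\infty(\theta_n)\to E_\infty(\theta_0)$ for rearrangements $\theta_n$, then suitable translates of $\theta_n$ converge to $\theta_0$ in the norm $E_\infty^{1/2}$ \cite[Theorem 1]{BG}. Since the $L^2$ norms and the measures of the supports are fixed, they also converge in $L^2$ and $L^1$.
\item[(R2)] On a bounded domain, the weak $L^2$ closure of a class of rearrangements is convex, and every continuous linear form attains its maximum over that closure at an element of the class \cite{Bu}.
\end{itemize}

\begin{lemma}\label{near}
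For $\eps$ small, $m$ is finite. If $(\theta,p)$ is admissible and $\cL(\theta,p)\le m+\eps$, there is $z_0=(X_0,Y)$ with $Y\in[Y_1,Y_2]$ such that
\[
\|\theta-\theta_0(\cdot-z_0)\|+\|p\|+\|G(\theta+p)-\phi_0(\cdot-z_0)\|_{L^\infty}=o(1).
\]
\end{lemma}

\begin{proof}
Let $(\theta,p)$ be admissible. The kernel bound and the last condition in \eqref{adm} give $\|G\theta\|_{L^2(|y|\ge W)}=o(1)$. For $|y|\le W$ we have $p\le C\eps W+(\eps A)^{1/2}$. Since $G\theta\ge0$, it follows that $\la G\theta,p\ra\le\frac{\nu_0}2\int A+o(1)$. With \eqref{sub},
\[
\cL(\theta,p)\ge-E_\infty(\theta)+\frac{\nu_0}2\int A-o(1).
\]
The pair $(\theta_0(\cdot-(0,Y_1)),0)$ shows that $m\le-E_\infty(\theta_0)+o(1)$. So if $\cL\le m+\eps$, then $\|p\|=o(1)$ and $E_\infty(\theta)=E_\infty(\theta_0)-o(1)$, and (R1) provides $z_0$. The function $s\mapsto\int\rho(y+s)\theta_0$ is odd, nondecreasing and positive for $s>0$. Hence \eqref{adm} puts $Y$ within $o(1)$ of $[Y_1,Y_2]$, and we may take it in that interval. The estimate on $G(\theta+p)$ follows from $\|Gq\|_{L^\infty}\le C\|q\|$ and the maximum principle.
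\end{proof}

The next lemma says that mass torn from the core costs a fixed amount per unit.

\begin{lemma}\label{back}
There are $R,\mu>0$, independent of $\eps$ and $L$, with the following property. For $(\theta,p)$ as in Lemma \ref{near}, let $m'$ be the mass of $\theta$ outside the disc of centre $(X_0,0)$ and radius $R$. Then there is $\tilde\theta$, supported in that disc, such that $(\tilde\theta,p)$ is admissible, $\|\tilde\theta-\theta\|_{L^1}\le2m'$, and
\[
m\le\cL(\tilde\theta,p)\le\cL(\theta,p)-2\mu m' .
\]
\end{lemma}

\begin{proof}
Consider the rectangle of area $2|\{\theta_0>0\}|$ that is the product of an interval centred at $X_0$ with the middle third of $[Y_1,Y_2]$. Choose $\mu$ so that $\phi_0(\cdot-z_0)\ge4\mu$ on this rectangle, and $R$ so that $\phi_0(\cdot-z_0)\le\mu$ outside the disc, for all $Y\in[Y_1,Y_2]$. Remove the part of $\theta$ outside the disc, and place an equimeasurable copy of it in the part of the rectangle where $\theta=0$. This defines $\tilde\theta$.

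Both weights $\rho$ in \eqref{adm} take their maximum on the rectangle, so $(\tilde\theta,p)$ is admissible. Since $E$ is convex,
\[
\cL(\tilde\theta,p)-\cL(\theta,p)\le-\int\big(G(\theta+p)+\eps w\big)(\tilde\theta-\theta)\le-(3\mu-o(1))\,m' .\qedhere
\]
\end{proof}

\section{Stationary eddies and the function $F$}\label{sec:eddies}

The \emph{centre} of $\theta\in\cR$ is the unique $X\in\R$ such that $\int\theta\arctan(x-X)=0$. Let $\cS$ be the set of admissible minimizers of $\cL$, and $\cS_0$ the set of those with centre $0$.

\begin{proposition}\label{exist}
Let $\eps$ be small. Every minimizing sequence has a subsequence that converges in $L^2\times L^2$, after translations in $x$, to an element of $\cS$. In particular $\cS_0$ is nonempty and compact. For $(\theta,p)\in\cS_0$, $\phi=G(\theta+p)$ and $\Phi=\phi+\eps\Psi$, the following hold.
\begin{enumerate}
\item The inequalities \eqref{adm} are strict, and $\theta$ is supported in $\{|z|\le R+1\}$.
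\item $\theta+|p|+|\phi|+|\nabla\phi|\le C_0e^{-\gamma|z|}$, with $C_0,\gamma$ independent of $\eps$ and $L$. Moreover $D(P)=0$ for $W\le y\le3W$.
\item $\Div(\theta\nabla^\perp\Phi)=\Div(P\nabla^\perp\Phi)=0$.
\item The point $z_0$ of Lemma \ref{near} satisfies $X_0=o(1)$ and $F(Y)=o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the weak limit.} Let $(\theta_n,p_n)$ be a minimizing sequence, translated so that $X_0=0$. By Lemma \ref{back} we may assume, after a change that tends to $0$ in $L^2$, that $\theta_n$ is supported in $\{|z|\le R\}$. Let $(\theta,p)$ be the weak limit of a subsequence. It satisfies the estimate of Lemma \ref{near}. The function $\theta$ lies in the weak closure $\overline\cR_1$ of the set $\cR_1$ of elements of $\cR$ supported in $\{|z|\le R+1\}$.

The operator $G$ is compact on functions supported in a fixed disc, so the terms of $\cL$ that contain $\theta_n$ converge. The remaining term is $Q(p_n)$, where $Q(p)=\int A-E(p)\ge C^{-1}\|p\|^2$ by \eqref{sub}. Write $p_n=p_n^i+p_n^o$ for the parts inside and outside $\{|z|\le r\}$. Uniform convexity of $A$ and compactness of $G$ give
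\begin{align*}
Q(p_n)&=Q(p_n^i)+Q(p_n^o)-\la Gp_n^i,p_n^o\ra\\
&\ge Q(p^i)-\la Gp^i,p^o\ra+C^{-1}\big(\|p_n^i-p^i\|^2+\|p_n^o\|^2\big)-o_{n\to\infty}(1).
\end{align*}
Letting $n\to\infty$ and then $r\to\infty$, we get
\begin{equation}\label{lsc}
\cL(\theta,p)+C^{-1}\limsup\|p_n-p\|^2\le m .
\end{equation}
By weak approximation we also have
\begin{equation}\label{relax}
\cL(\theta',p')\ge m\quad\text{if $p'\in L^2$ and $\theta'\in\overline\cR_1$ satisfies \eqref{adm} strictly.}
\end{equation}

Put $\theta^s(x,y)=\theta(x,y-s)$. Suppose that the first condition in \eqref{adm} is an equality for $\theta$. Then $Y=Y_1+o(1)$. So $\theta$ has positive mass where $\rho'(y-Y_1)>0$, and the second condition is strict. Hence $\theta^s$ satisfies \eqref{adm} strictly for small $s>0$. If the second condition is an equality, then $Y=Y_2+o(1)$ and the same is true for small $s<0$.

In every case \eqref{relax} and continuity give $\cL(\theta,p')\ge m$ for all $p'$. By \eqref{lsc}, $\cL(\theta,p)=m$, $p_n\to p$ strongly, and $p$ minimizes $\cL(\theta,\cdot)$. Thus $\phi=\partial_pA(y,p)$, which gives
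\begin{equation}\label{EL}
\Phi=\eps f^{-1}(P/\eps)+\omega(y)D'(P),\qquad|p|\le C|\phi| .
\end{equation}

\emph{Step 2: decay.} We have $-E(q)=\min_\psi\int(e(\psi)-q\psi)$. Exchanging the minimizations in $p$ and $\psi$, we see that $\phi$ minimizes $\int(e(\psi)-\theta\psi-A^*(y,\psi))$ over $H^1_0$. The Legendre transform $A^*$ satisfies $0\le A^*\le a^*\le C\psi^2$.

For $r\ge R$ let $U(r)=\int_{|z|>r}e(\phi)$, and let $\varsigma$ be a Lipschitz cutoff equal to $1$ for $|z|\le r$ and to $0$ for $|z|\ge r+1$. Compare $\phi$ with $\varsigma\phi$, then apply \eqref{astar} to $(1-\varsigma)\phi$:
\begin{align*}
U(r+1)&\le\int_{|z|>r+1}A^*(y,\phi)+C\big(U(r)-U(r+1)\big)\\
&\le(1-\nu_0)U(r+1)+C\big(U(r)-U(r+1)\big).
\end{align*}
So $U$ decays exponentially, uniformly in $\eps$ and $L$. With \eqref{EL} and \eqref{interp} this gives the bound in (2).

For $W\le y\le3W$ and $\eps$ small it follows that $\Phi\le\eps\Psi(4W)$. By \eqref{EL} we then have $P\le\eps b(4W)$, so $D(P)=D'(P)=0$ there. Consequently, on each of the overlapping regions $\{y<3W\}$ and $\{y>W\}$, \eqref{EL} expresses $P$ as a Lipschitz function of $\Phi$. Hence $\Div(P\nabla^\perp\Phi)=0$.

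\emph{Step 3: the latitude.} The last equation reads $\Div(p\nabla^\perp\Phi)=\eps b'\partial_x\phi$. Multiplying by $x$ and integrating, we get $\int p\,\partial_y\Phi=\eps\int b'\phi$. For $q=\theta+p$, the integral $\int q\,\partial_y\phi$ reduces to boundary terms of size $O(e^{-\gamma L})=o(\eps)$. By Lemma \ref{near} and the uniform decay, $q$ and $\phi$ are close in $L^1$ to $\theta_0(\cdot-z_0)$ and $\phi_0(\cdot-z_0)$. Therefore
\begin{equation}\label{force}
\int\theta\,\partial_y\Phi=\eps\int(vq-b'\phi)+o(\eps)=\eps\big(F(Y)+o(1)\big).
\end{equation}
Since $w=\Psi$ for $|y|\le W$, every $\theta'\in\overline\cR_1$ satisfies
\begin{equation}\label{expand}
\cL(\theta',p)=m-\int\Phi\,(\theta'-\theta)-E(\theta'-\theta).
\end{equation}
In particular $\cL(\theta^s,p)\le m-s\int\theta\,\partial_y\Phi+o_{s\to0}(s)$. If one of the first two conditions in \eqref{adm} were an equality, then \eqref{force} and $F(Y_1)>0>F(Y_2)$ would contradict \eqref{relax} for the translates $\theta^s$ of Step 1. So the conditions are strict.

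\emph{Step 4: conclusion.} By (R2), some $\hat\theta\in\cR_1$ maximizes $\int\Phi\theta'$ over $\overline\cR_1$. Apply \eqref{relax} and \eqref{expand} to $\theta'=\theta+s(\hat\theta-\theta)$ with $s>0$ small. This gives $E(\hat\theta-\theta)=0$, so $\theta=\hat\theta\in\cR_1$. Then $\|\theta_n\|=\|\theta\|$, so $\theta_n\to\theta$ strongly and $(\theta,p)\in\cS$.

The flow of $\nabla^\perp\psi$ preserves $\cR_1$ for every $\psi\in C_c^\infty(\{|z|<R+1\})$. Differentiating $\int\Phi\theta$ along it gives $\Div(\theta\nabla^\perp\Phi)=0$. Testing this equation with $x$ gives $\int\theta\,\partial_y\Phi=0$, so $F(Y)=o(1)$ by \eqref{force}.

Finally, each element of $\cS$ is the limit of a constant minimizing sequence, and its centre is $X_0+o(1)$ by Lemma \ref{near}. This proves (1)--(4) on $\cS_0$.
\end{proof}

We set $\cE=\{\theta+p:(\theta,p)\in\cS_0\}$. Part (1) of Theorem \ref{main} follows from Lemma \ref{near} and Proposition \ref{exist}.

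\section{Evacuation of Rossby waves and proof of the Theorem}\label{sec:stab}

Let $v_0=\inf v$. We take $\eps_0$ so small that, for $\eps<\eps_0$,
\begin{equation}\label{tail}
C_0e^{-\gamma|z|}\le\frac{\eps v_0}{8(1+x^2)}\quad\text{for }|y|\ge W/2 .
\end{equation}
From now on $\eps$, $L$ and $N$ are fixed, and the constants $C,\nu>0$ may depend on them.

\subsection{The moving frame}
Let $\|q(0)-\theta_*-p_*\|\le\delta$ with $(\theta_*,p_*)\in\cS_0$. Let $\theta(t)\in\cR$ be the transport of $\theta_*$ by the flow, and put $p=q-\theta$. Then $P=\eps b+p$ is transported too, and
\[
\|q(t)\|_{L^\infty}\le N+2\eps\sup_{|y|\le L}|b| .
\]
We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
\dist\big((\theta,p)(t),\cS\big)\le\eta .
\end{equation}
In this section $o(1)$ refers to $\eta\to0$. No constant depends on $T$.

Let $X(t)$ be the centre of $\theta(t)$, and replace $x$ by $x-X(t)$. By compactness of $\cS_0$, the pair $(\theta,p)(t)$ is then within $o(1)$ of an element of $\cS_0$. In particular it is admissible, and by \eqref{interp}
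\begin{equation}\label{usmall}
|u(t,z)|\le C_0e^{-\gamma|z|}+o(1).
\end{equation}
By the implicit function theorem $X$ is $C^1$, and
\[
X'\int\frac{\theta}{1+x^2}=\int\frac{\theta\,(u_1+\eps v)}{1+x^2}.
\]
The right side vanishes on $\cS_0$ by Proposition \ref{exist}(3), so $X'=o(1)$. The transport velocity in the new frame is $V=u+(\eps v-X')e_1$. It remains to prove that \eqref{boot} holds for all time when $\delta$ is small.

\subsection{Local balance laws}
We tilt the truncations of Section \ref{sec:var}, so that the current crosses them in the favourable direction. Let $h(x)=\frac\pi2-\arctan x>0$. The function $j=\Psi-w$ is nondecreasing and vanishes on $[-W,W]$. Set
\[
n=a(y,p)+\omega(y-h)D(P)+\big(\mu-\eps\Psi(y)+\eps j(y+h)\big)\theta,\qquad\ell=n-e(\phi).
\]
Let $\ell_0$ be the same density with $h$ replaced by $0$. Then
\[
\ell\ge\ell_0,\qquad\int\ell_0=\cL(\theta,p)+\mu\Gamma,
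\]
and $\ell=\ell_0$ on $\cS_0$ by Proposition \ref{exist}. For $\eps_0$ small, the coefficient of $\theta$ lies in $[\mu/2,2\mu]$ in both densities. We also use the pseudomomentum of \cite{KM}, to which we add $\theta$:
\[
\Pi=\theta+\eps\int_0^q\big[b^{-1}(b(y)+s/\eps)-y\big]\,ds .
\]
The four quantities $n$, $\Pi$, $p^2+\theta$ and $q^2+\theta$ are pointwise comparable.

By \eqref{da} and $u_2=-\partial_x\phi$, along the trajectories we have
\[
(\partial_t+V\cdot\nabla)n=\eps vq\,\partial_x\phi+S,\qquad(\partial_t+V\cdot\nabla)\Pi=\eps q\,\partial_x\phi,
\]
where
\[
S=\eps\theta\,j'(y+h)\Big(u_2-\frac{V_1}{1+x^2}\Big)+D(P)\,\omega'(y-h)\Big(u_2+\frac{V_1}{1+x^2}\Big).
\]
The source $S$ vanishes for $|y|\le W/2$. Since $j'\ge0\ge\omega'$,
\begin{equation}\label{S}
S\le0\ \text{ where }|u_2|\le\frac{V_1}{1+x^2},\qquad S\le C|u|\,(p^2+\theta)\ \text{ where }V_1\ge0 .
\end{equation}

Let $\dot q=-\eps\partial_x(vq-b'\phi)-\Div(uq)\in H^{-1}$ be the time derivative of $q$ in the fixed frame. For a smooth weight $\chi(x)$ that is bounded with its derivatives, integrations by parts give
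\begin{gather*}
\frac d{dt}\int\chi\,e(\phi)=\la\dot q,\chi\phi\ra-\int\chi'\big(\phi\,\partial_xG\dot q+X'e(\phi)\big),\\
\int\chi\,q\,\partial_x\phi=-\int\chi'\big(e(\phi)-(\partial_x\phi)^2\big).
\end{gather*}
Using $u\cdot\nabla\phi=0$ we obtain
\begin{equation}\label{balance}
\frac d{dt}\int\chi\ell=\int\chi'J_\ell+\int\chi S,\qquad\frac d{dt}\int\chi\Pi=\int\chi'J_\Pi,
\end{equation}
with
\begin{align*}
J_\ell&=V_1n+X'e(\phi)+\phi\,\partial_xG\dot q-(u_1+\eps v)q\phi+\tfrac\eps2b'\phi^2,\\
J_\Pi&=V_1\Pi-\eps e(\phi)+\eps(\partial_x\phi)^2 .
\end{align*}
These identities need no extra regularity, because $n$ and $\Pi$ are $C^1$ functions of the position once the transported quantities are fixed. The right sides of \eqref{balance} are continuous in $t$.

\subsection{Waves travel downstream}
For $0<\kappa\le\min(1,\gamma)$ and $M\in\R$ we now take
\[
\chi(x)=\frac1{1+e^{-\kappa x}},\qquad\zeta_M(x)=\frac1{2\cosh(\kappa(x-M)/2)},\qquad I(M)=\int\zeta_M^2(p^2+\theta).
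\]
Then $\chi'(x-M)=\kappa\zeta_M^2$ and $|I'|\le\kappa I$. Let $\cC$, $\cY$, $\cN$ be the operators of the Appendix, and $\sigma_M=\zeta_Mq/\sqrt{b'}$. For $K>1$ and $M\ge0$ define
\begin{align*}
T_+(t,M)&=\int\chi(x-M)\,(\ell-\Pi/K)+\frac\kappa2\la\cN\sigma_M,\sigma_M\ra,\\
T_-(t,M)&=\int\chi(-x-M)\,(K\Pi-\ell).
\end{align*}

\begin{proposition}\label{mono}
There are $\kappa,K,\nu,C$ such that, for $\eta$ small and all $M\ge0$,
\begin{gather}
\nu I(\pm M)-Ce^{-\kappa M}\le-\partial_MT_\pm\le CI(\pm M),\label{dM}\\
\pm\,\partial_tT_\pm\ge\nu I(\pm M)-Ce^{-\kappa M}+\int\chi(\pm x-M)\,S .\label{dt}
\end{gather}
\end{proposition}

\begin{proof}
Let $M\in\R$, drop the index $M$, and put $\tilde q=\zeta q$. Given $\tau\in(0,1)$, choose $R_\tau$ with $C_0e^{-\gamma R_\tau}\le\tau/2$. We write $\Err$ for any quantity such that, when $\eta$ is small enough depending on $\tau$,
\[
|\Err|\le C(\kappa+\tau)I+C_\tau e^{-\kappa|M|}.
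\]
In this proof $C$ and $\nu$ are independent of $\kappa$ and $\tau$.

\emph{Step 1: reduction to quadratic terms.} For $\psi\in H^1_0$,
\[
(1-\Delta)(\zeta\psi)=\zeta(1-\Delta)\psi-2\partial_x(\zeta'\psi)+\zeta''\psi,\qquad|\zeta'|+|\zeta''|\le\kappa\zeta .
\]
So for $\kappa$ small and $g\in H^{-1}$,
\begin{equation}\label{comm}
\|\zeta Gg-G(\zeta g)\|_{H^1}\le C\kappa\|\zeta g\|_{H^{-1}} .
\end{equation}
By \eqref{usmall}, $|u|+|X'|\le\tau$ for $|x|\ge R_\tau$. For $|x|\le R_\tau$, $u$ is bounded and $\zeta^2\le C_\tau e^{-\kappa|M|}$. Hence all the terms of $\int\zeta^2J_\ell$ and $\int\zeta^2J_\Pi$ that contain $u$ or $X'$ are $\Err$.

For the same reasons, and since $v\tilde q-b'G\tilde q=\sqrt{b'}\,\cC\sigma$, both $\zeta\dot q$ and $\partial_t\tilde q$ are equal to $-\eps\sqrt{b'}\,\cC\partial_x\sigma$ up to a remainder of $H^{-1}$ norm at most $C(\kappa+\tau)I^{1/2}+C_\tau e^{-\kappa|M|/2}$. Therefore
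\begin{align*}
\int\zeta^2\phi\,\partial_xG\dot q&=\eps\la\cY\partial_x\sigma,\cC\partial_x\sigma\ra+\Err,\\
\frac12\frac d{dt}\la\cN\sigma,\sigma\ra&=-\eps\la\cN\sigma,\cC\partial_x\sigma\ra+\Err .
\end{align*}
By Lemma \ref{op}, the sum of the two main terms is nonnegative. Using \eqref{comm} again, we find that each quantity in the first column below is at least $\int\zeta^2\tilde n+B(\tilde q)+\Err$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{quantity}&\tilde n&B(g)&\lambda(y)\\\hline
\int\zeta^2\Pi&\Pi&0&1/b'\\
\int\zeta^2\ell&n&-E(g)&v/b'\\
\eps^{-1}\int\zeta^2J_\Pi&v\Pi&-E(g)&v/b'\\
\eps^{-1}\big(\int\zeta^2J_\ell+\frac12\frac d{dt}\la\cN\sigma,\sigma\ra\big)&vn&\frac12\la b'Gg,Gg\ra-\la vg,Gg\ra&v^2/b'
\end{array}
\]
In each row $B$ is a continuous quadratic form on $H^{-1}$, and
\begin{equation}\label{quad}
\frac12\int\lambda g^2+B(g)\ge\nu\|g\|^2\qquad\text{for all }g\in L^2 .
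\end{equation}
For the two middle rows this is \eqref{sub}. For the last row the left side equals $\frac12\|\cC(g/\sqrt{b'})\|^2$, and $\cC$ is invertible.

\emph{Step 2: coercivity.} We have $\tilde n\ge\nu(p^2+\theta)$ everywhere. On the set $\Omega_1=\{|x|\ge R_\tau,\ \theta+|p|\le\tau\}$, Taylor's formula and $|q^2-p^2|\le2\tau\theta$ give
\[
\tilde n\ge\tfrac12\lambda q^2+\nu\theta-C\tau(p^2+\theta).
\]
By Chebyshev's inequality the set $\Omega_2=\{|x|\ge R_\tau\}\setminus\Omega_1$ has measure $o(1)$. Since $L^{4/3}\subset H^{-1}$,
\[
\|\tilde q1_{\Omega_2}\|_{H^{-1}}\le C|\Omega_2|^{1/4}\|\tilde q\|\le\tau\|\tilde q\| .
\]
Also $\|\tilde q1_{|x|<R_\tau}\|^2\le C_\tau e^{-\kappa|M|}$. Thus $B(\tilde q)=B(\tilde q1_{\Omega_1})+\Err$. Applying \eqref{quad} to $\tilde q1_{\Omega_1}$, we get
\[
\int\zeta^2\tilde n+B(\tilde q)\ge\nu\int_{\Omega_1}\zeta^2(q^2+\theta)+\nu\int_{\Omega\setminus\Omega_1}\zeta^2(p^2+\theta)+\Err\ge\nu' I+\Err .
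\]

\emph{Step 3: choice of the constants.} The integrals of $\zeta^2$ against $\Pi$, $\ell$, $J_\Pi$ and $J_\ell$ are all $O(I)$, and $\partial_M\la\cN\sigma,\sigma\ra=O(\kappa I)$. Fix $K$ large, and then $\kappa$ and $\tau$ small. The estimates \eqref{dM} and \eqref{dt} follow from \eqref{balance} and Step 2, with new constants.
\end{proof}

\subsection{Placing the cutoffs}
We keep $\kappa$ and $K$ fixed. We shall choose, in this order, $\alpha\in(0,\kappa/2)$ small, $M_0$ large, $\eta$ small and $\delta$ small. The constants $C$ below are independent of these four numbers. Define
\[
\Sigma_\pm(t)=\max_{M_0\le M\le\infty}\big(T_\pm(t,M)-e^{-\alpha M}\big)\ge0,
\]
where the value at $M=\infty$ is the limit $0$. Let $M_\pm=M_\pm(t)$ be any maximizer. Our Lyapunov function is
\[
\cH(t)=\int\ell-m-\mu\Gamma-\Sigma_++\Sigma_- .
\]
We write $\chi_\pm=\chi(\pm x-M_\pm)$ and $I_\pm=I(\pm M_\pm)$. Both are $0$ when $M_\pm=\infty$.

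\begin{lemma}\label{envelope}
We have $C^{-1}\alpha e^{-\alpha M_\pm}\le I_\pm\le C\alpha e^{-\alpha M_\pm}$. Moreover $S\le0$ for $-M_-\le x\le M_+$.
\end{lemma}

\begin{proof}
By Proposition \ref{exist}(2), $I(\pm M_0)\le Ce^{-\kappa M_0}+o(1)$. By \eqref{dM}, the function being maximized therefore has a positive derivative at $M_0$, so $M_\pm>M_0$. If $M_\pm$ is finite, then $-\partial_MT_\pm=\alpha e^{-\alpha M_\pm}$ at that point, and \eqref{dM} gives the first claim.

Let $M_0\le M\le M_\pm$. Maximality gives $T_\pm(t,M)-T_\pm(t,M_\pm)\le e^{-\alpha M}$, so by \eqref{dM}
\[
\int_M^{M_\pm}I(\pm M')\,dM'\le Ce^{-\alpha M}.
\]
Since $|I'|\le\kappa I$, this implies $I(\pm M)\le Ce^{-\alpha M}$ when $M+1\le M_\pm$. When $M+1>M_\pm$, the same bound follows from the first claim. By \eqref{interp}, for $M_0$ large,
\[
|u|\le Ce^{-\alpha|x|/4}\le\frac{\eps v_0}{4(1+x^2)}\qquad\text{for }M_0\le\pm x\le M_\pm .
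\]
For $|x|\le M_0$ and $|y|\ge W/2$, the bound $|u|\le\eps v_0/(4(1+x^2))$ follows from \eqref{tail} and \eqref{usmall}. Wherever this bound holds we have $V_1\ge\eps v_0/2$, and \eqref{S} gives $S\le0$.
\end{proof}

\begin{lemma}\label{decrease}
The function $\cH$ is nonincreasing on $[0,T]$.
\end{lemma}

\begin{proof}
The functions $T_\pm(\cdot,M)$ are $C^1$, with derivatives bounded uniformly in $M$. So $\Sigma_\pm$ is Lipschitz. For fixed $t$, the function $s\mapsto\Sigma_\pm(s)-T_\pm(s,M_\pm(t))$ has a minimum at $s=t$. Hence $\Sigma_\pm'(t)=\partial_tT_\pm(t,M_\pm(t))$ for almost every $t$. By \eqref{balance} and \eqref{dt},
\[
\cH'\le\int(1-\chi_+-\chi_-)\,S-\sum_\pm\big(\nu I_\pm-Ce^{-\kappa M_\pm}\big).
\]
The weight $1-\chi_+-\chi_-$ is nonnegative. By Lemma \ref{envelope}, only the regions $\pm x>M_\pm$ can contribute positively to the integral. There the weight is at most $2\zeta_{\pm M_\pm}^2$, we have $|u|\le C_0e^{-\gamma M_0}+o(1)$, and $V_1>0$. By \eqref{S} the integral is at most $\frac\nu2(I_++I_-)$. Finally, the lower bound on $I_\pm$ in Lemma \ref{envelope} gives $Ce^{-\kappa M_\pm}\le\frac\nu2I_\pm$ for $M_0$ large.
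\end{proof}

\begin{lemma}\label{coercive}
We have $\cL(\theta,p)-m\le C\cH$ on $[0,T]$.
\end{lemma}

\begin{proof}
If $M_+=\infty$, then $\Sigma_+=0$ and $\cH\ge\cL-m$. Suppose now that $M=M_+$ is finite, and let
\[
\Theta=\cL(\theta,p)-m-\int\chi_+\ell_0 .
\]
We claim that $\Theta\ge-CI_+$.

Write $g^>=g1_{x>M}$ and $g^<=g1_{x<M}$. For $x'<M<x$ we have $\zeta_M(x)\zeta_M(x')\ge\frac14e^{-\kappa|x-x'|/2}$. The bound on the kernel of $G$ thus gives
\[
|\la g_1^>,Gg_2^<\ra|\le C\|\zeta_Mg_1\|\,\|\zeta_Mg_2\| .
\]
We also have $|\chi_+-1_{x>M}|\le2\zeta_M^2$ and $\int\chi_+e(\phi)=\frac12\int\chi_+q\phi-\frac12\int\chi_+'\phi\,\partial_x\phi$. Together with \eqref{comm}, these facts yield
\begin{align*}
\int\chi_+\ell_0&=\int_{x>M}\big(A+(\mu-\eps w)\theta\big)-E(q^>)+O(I_+),\\
\cL(\theta,p)-\cL(\theta,p^<)&=\int_{x>M}A-E(q^>)+E(\theta^>)+O(I_+).
\end{align*}
Hence
\[
\Theta\ge\cL(\theta,p^<)-m-2\mu\int\theta^>-CI_+ .
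\]
The pair $(\theta,p^<)$ is admissible. If $\cL(\theta,p^<)\le m+\eps$, then Lemma \ref{back} applies to it, with $|X_0|\le1$ because $\theta$ has centre $0$. For $M_0>R+1$ it gives $\cL(\theta,p^<)-m\ge2\mu\int\theta^>$. If $\cL(\theta,p^<)>m+\eps$, the same inequality holds because $\int\theta^>=o(1)$. This proves the claim.

Since $\Sigma_-\ge0$, $\ell\ge\ell_0$ and $\la\cN\sigma_M,\sigma_M\ra=O(I_+)$,
\[
\cH\ge\Theta+\frac1K\int\chi_+\Pi+e^{-\alpha M}-CI_+ .
\]
By Lemma \ref{envelope}, $I_+\le C\alpha e^{-\alpha M}$. So for $\alpha$ small we get $\cH\ge\Theta$ and, by the claim, $\cH\ge K^{-1}\int\chi_+\Pi$. As $\ell_0\le C\Pi$,
\[
\cL-m=\Theta+\int\chi_+\ell_0\le(1+CK)\,\cH .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
At $t=0$ we have $\theta=\theta_*$, $X=0$ and $\|p-p_*\|\le\delta$. Since $\ell=\ell_0$ on $\cS_0$, this gives $\int\ell-m-\mu\Gamma\le C\delta$. By \eqref{dM} and Proposition \ref{exist}(2),
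\[
T_-(0,M)\le C\int_M^\infty I(-M')\,dM'\le C(e^{-\kappa M}+\delta^2),
\]
so $\Sigma_-(0)\le C\delta^2$ for $M_0$ large. Thus $\cH(0)\le C\delta$. By Lemmas \ref{decrease} and \ref{coercive},
\[
\cL(\theta(t),p(t))\le m+C\delta\qquad\text{on }[0,T].
\]
These pairs are admissible. By the compactness statement in Proposition \ref{exist}, they are within $\eta/2$ of $\cS$ if $\delta$ is small, independently of $T$. This improves \eqref{boot}. Since $(\theta,p)$ is continuous in time with values in $L^2\times L^2$, \eqref{boot} holds for all $t\ge0$. In the moving frame $(\theta,p)(t)$ therefore stays within $o(1)$ of $\cS_0$, and $X'=o(1)$. Taking $\eta$ small in terms of $\eta_1$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
In the moving frame the equation is \eqref{qg} with $v\equiv c$. Let $\tilde k$ be a primitive of $k$, and let $d\in H^1(\R)$ and $0\le s\le1$. Integrating $d$ against the derivative of $\tilde k(y+sd)-\tilde k(y)$, we find
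\begin{align*}
\int d\,\big(k(y+sd)-k(y)\big)\,dy&=-\int d'\big(\tilde k(y+sd)-\tilde k(y)+sd\,k(y+sd)\big)\,dy\\
&\le2s\|k\|_{L^\infty}\int|dd'|\,dy .
\end{align*}
Take $d=g/c$ and integrate in $s$. The left side of \eqref{H} is then at most
\[
c\int\big(\tfrac12d^2+\|k\|_{L^\infty}|dd'|\big)\,dy\le\frac{1+\|k\|_{L^\infty}^2}{2c}\int(g'^2+g^2)\,dy .
\]
So \eqref{H} follows from the first inequality in \eqref{ridge}.

Next, $F(Y)=\Gamma(c-1)-\bar k'(Y)$, where $\bar k(Y)=\int k(Y+y)\phi_0\,dz$. The second inequality in \eqref{ridge} gives $Y_2$ with $F(Y_2)<0$. Since $\bar k$ is bounded and $c>1$, there is $Y_1<Y_2$ with $F(Y_1)>0$. Theorem \ref{main} applies.

Finally, if $k_1\ne0$ is integrable, then $\bar k_1$ is integrable. It is nonzero because the Fourier transform of $\int\phi_0\,dx$ is analytic and nonzero. So $\bar k_1'$ takes both signs. For $k=sk_1$ the right side of \eqref{ridge} is thus at least a positive constant times $|s|$, while the left side is $O(s^2)$. \qed

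\appendix
\section{An operator Lemma}

The flux of pseudoenergy involves a product of two positive operators that do not commute, so it has no obvious sign. The following lemma provides the correction used in Proposition \ref{mono}. Let
\[
\cC=v-\sqrt{b'}\,G\sqrt{b'},\qquad\cY=\sqrt{b'}\,G^2\sqrt{b'} .
\]
These operators are self-adjoint on $L^2$, bounded on $H^1_0$ and on $H^{-1}$, and commute with $\partial_x$. The operator $\cY$ is nonnegative and maps $H^{-1}$ into $H^1_0$. By \eqref{sub}, $\cC\ge\nu_0v_0>0$.

\begin{lemma}\label{op}
There is a bounded operator $\cN:L^2\to H^1_0$, symmetric on $L^2$, such that
\[
\la\cY\partial_x\sigma-\cN\sigma,\ \cC\partial_x\sigma\ra\ge0\qquad\text{for all }\sigma\in L^2 .
\]
\end{lemma}

\begin{proof}
The semigroup $e^{-t\cC}$ decays exponentially on $L^2$, and $e^{-tv}$ decays exponentially on $H^1_0$. The formula
\[
e^{-t\cC}=e^{-tv}+\int_0^te^{-(t-s)v}\sqrt{b'}\,G\sqrt{b'}\,e^{-s\cC}\,ds
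\]
shows that $e^{-t\cC}$ also decays exponentially on $H^1_0$, and by duality on $H^{-1}$. Hence
\[
\cZ=\int_0^\infty e^{-t\cC}\,\cY\,e^{-t\cC}\,dt
\]
is a bounded, symmetric, nonnegative operator from $H^{-1}$ to $H^1_0$. It commutes with $\partial_x$ and satisfies $\cC\cZ+\cZ\cC=\cY$.

Set $\cN=(\cC\cZ-\cZ\cC)\partial_x$. This is the product of two commuting antisymmetric operators, so it is symmetric. Since $\cY\partial_x-\cN=2\cZ\cC\partial_x$, the quantity in the statement equals $2\la\cZ\cC\partial_x\sigma,\cC\partial_x\sigma\ra\ge0$.
\end{proof}

\end{document}
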